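\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\pf}{\noindent{\it Proof.} }
\def\endpf{\hfill$\bullet$\medskip}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\upi}{{\underline{\pi}}}
\newcommand{\ua}{{\underline{a}}}
\newcommand{\ub}{{\underline{b}}}
\newcommand{\un}{{\underline{n}}}
\newcommand{\km}{\mathfrak{g}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\val}{\mathfrak{v}}
\newcommand{\bD}{\mathbf{D}}
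\newcommand{\Fr}{{\rm Fr}}
\title{Standard monomials in the dual canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a complex semisimple group $G$, Caldero and Littelmann gave a sufficient condition for a standard monomial to lie in the dual canonical basis. We prove a necessary and sufficient one: the factors lie in the basis, and certain sets of roots attached to them are disjoint. This gives an explicit classification for all shapes of classical type, in particular for the fundamental weights of the classical groups. For arbitrary shapes, we show that the condition of Caldero and Littelmann is also necessary when the paths have no short segments.
\end{abstract}

\section*{Introduction}

Let $G$ be a simply connected complex semisimple group with Borel subgroup $B$ and Weyl group $W$, and let $R=\bigoplus_\lam H^0(G/B,\cl_\lam)$, the sum running over the dominant weights. The space $H^0(G/B,\cl_\lam)$ has two bases indexed by the L--S paths of shape $\lam$: the elements $b_\pi$ of the dual canonical basis at $q=1$, and Littelmann's path vectors $p_\pi$ \cite{Li2}. Further bases are given by the standard monomials $p_\upi=p_{\pi_1}\cdots p_{\pi_m}$. We call a section {\it canonical} if it is a nonzero multiple of an element of the dual canonical basis.

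Using the adapted algebras of \cite{Ca}, Caldero and Littelmann \cite{CL} proved that $p_\upi$ is canonical if $\upi$ has a defining chain made of initial subwords of one reduced decomposition of the longest element $w_0$. Their examples include a canonical path vector for $\mathfrak{sl}_4$ which is not of this kind, and non-canonical ones for $\mathfrak{sl}_3$. For $SL_n$ and fundamental weights, standard monomials are products of flag minors, and the canonical ones are known by \cite{LZ,LNT}. Other comparisons of the two bases concern the triangularity of the transition matrix: see \cite{RS} for type $A$, and \cite{Ro} for the classical types and $G_2$. Baumann \cite{Ba} showed that the Frobenius splitting which defines the $p_\pi$ does not respect the canonical basis in general.

We ask exactly which standard monomials are canonical. For a weight vector $x$, let $\cE(x)$, respectively $\cF(x)$, be the set of positive roots whose raising, respectively lowering, operator does not kill $x$. Our main result (Theorem~\ref{main}) holds for every $G$ and all shapes:
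\begin{quote}
{\it A standard monomial $p_{\pi_1}\cdots p_{\pi_m}$ is canonical if and only if every $p_{\pi_k}$ is canonical and $\cF(p_{\pi_j})\cap\cE(p_{\pi_k})=\emptyset$ for all $j<k$.}
\end{quote}
It remains true for any other generators with the same vanishing behaviour on Schubert and opposite Schubert varieties. For the generators $b_\pi$, it gives a complete answer in terms of the crystal (Corollary~\ref{cangen}).

For path vectors we draw two consequences. If the shapes are of classical type, we determine all canonical standard monomials by explicit conditions on roots (Theorem~\ref{classical}). This produces infinite families not covered by \cite{CL}. For arbitrary shapes, we prove the converse of the theorem of \cite{CL} for paths without short segments (Theorem~\ref{long}), with an optimal bound on the lengths. It follows that the proportion of canonical path vectors of shape $n\rho$ tends to the number of reduced decompositions of $w_0$ divided by $l(w_0)!$. One case is not settled: for a single path vector of non-classical shape having a short segment, we obtain a necessary condition but no criterion.

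Sufficiency is proved by the $q$-commutation argument of \cite{LNT,Ca}. The main new step is Proposition~\ref{key}, on divisors of basis elements. It uses string parametrizations as valuations, as in \cite{BZ,Ca2,Kav}, and it uses many of them at once, as Baumann's string order \cite{Ba} does. The exponent $h$ in its proof is analogous to the degrees of $R$-matrices in \cite{KKKO}, and the induction was suggested by the torsion pairs of \cite{BKT}. No positivity is needed.

\section{Notation}

Let $\km$ be the Lie algebra of $G$, $\Phi^+$ the set of positive roots, $\al_i$ the simple roots, $\varpi_i$ the fundamental weights and $Q$ the root lattice. The invariant form is normalized so that the $d_i=(\al_i,\al_i)/2$ are minimal positive integers. We put $\lam^i=\langle\lam,\al_i^\vee\rangle$. The sign $\doteq$ means equality up to a nonzero scalar.

For $w\in W$ let $X_w$ and $X^w$ be the Schubert and the opposite Schubert variety in $G/B$, and set $\Phi(w)=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}$. Then $\Phi(ww_0)=\Phi^+\setminus\Phi(w)$. We write $v\preceq w$ if $\Phi(v)\subset\Phi(w)$. A subset of $W$ is a chain for this weak order if and only if it consists of initial subwords, possibly empty, of one reduced decomposition of $w_0$. We set $N=l(w_0)$.

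If $\sigma'$ covers $\sigma$ in the Bruhat order on $W/W_\lam$, then $\sigma\lam-\sigma'\lam=n\beta$ with $\beta\in\Phi^+$, and $n$ is called the {\it bond}. An {\it L--S path} $\pi=(\tau_0,\ldots,\tau_r;a_1,\ldots,a_r)$ of shape $\lam$ consists of {\it directions} $\tau_0>\dots>\tau_r$ in $W/W_\lam$ and numbers $0=a_0<a_1<\dots<a_{r+1}=1$, such that $\tau_{j-1}$ and $\tau_j$ are joined by a chain of covers whose bonds $n$ satisfy $a_jn\in\bz$. We put $t_j=a_{j+1}-a_j$. A tuple $\upi=(\pi_1,\ldots,\pi_m)$ of L--S paths of shapes $\lam_1,\ldots,\lam_m$ is {\it standard} if its directions, read in order, lift to a weakly decreasing sequence in the Bruhat order on $W$, called a {\it defining chain}. It is {\it compatible} if this sequence can be chosen to be a chain for $\preceq$. We identify the set of L--S paths of shape $\lam$ with the crystal $B(\lam)$, and the standard tuples with the elements of the Cartan component of $B(\lam_1)\otimes\dots\otimes B(\lam_m)$, see \cite{Jo,K3} and \cite[\S4]{CL}.

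Let $\bc_q[U^-]$ be the graded dual of $U_q(\Ln^-)$ and $\cb^*$ its dual canonical basis. We use the same names for basis elements and for their specializations in $\bc[U^-]$. The degree $|x|$ of a homogeneous element is a sum of positive roots. Writing $F^{(\un)}=F_{i_1}^{(n_1)}\cdots F_{i_s}^{(n_s)}$, the product is given by
\begin{equation}\label{product}
\begin{gathered}
(xy)(F^{(\un)})=\sum_{\ua+\ub=\un}q^{-e(\ua,\ub)}\,x(F^{(\ua)})\,y(F^{(\ub)}),\\
e(\ua,\ub)=\sum_k d_{i_k}a_kb_k+\sum_{k<l}(\al_{i_k},\al_{i_l})b_ka_l .
\end{gathered}
\end{equation}
In a nonzero term one has $e(\ua,\ub)+e(\ub,\ua)=(|x|,|y|)$. Hence the bar involution fixing $\cb^*$ satisfies $\overline{xy}=q^{(|x|,|y|)}\bar y\bar x$.

Evaluation on a highest weight vector $v_\lam$ embeds $V_q(\lam)^*$ in $\bc_q[U^-]$. The image is spanned by a subset $\cb^*(\lam)=\{b_\pi\mid\pi\in B(\lam)\}$ of $\cb^*$. We let $U_q(\km)$ act on $V_q(\lam)^*$ through the anti-automorphism exchanging $E_i$ and $F_i$. So $x$ has weight $\lam-|x|$, and $(E_ix)(u)=x(F_iu)$ does not depend on $\lam$. At $q=1$ we have $V(\lam)^*=H^0(G/B,\cl_\lam)$, the map $R\to\bc[U^-]$ is multiplicative, and the root vectors $e_\beta,f_\beta$ ($\beta\in\Phi^+$) act on $R$ by derivations. The equation $e_\beta x=0$ says that the section $x$ is invariant under the root subgroup $U_{-\beta}$. By a {\it weight vector} we mean a nonzero weight vector in some $V(\lam)^*$.

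For a homogeneous $x\ne0$, let $\eps_i(x)$ be the largest $n$ such that $u\mapsto x(F_i^{(n)}u)$ is nonzero, and call this linear form $D_ix$. Define $\eps_i^*(x)$ and $D_i^*x$ in the same way from $u\mapsto x(uF_i^{(n)})$. By (\ref{product}), $\eps_i$ and $\eps_i^*$ are additive on products, and
\begin{equation}\label{leibniz}
\begin{aligned}
D_i(xy)&=q^{-\eps_i(y)((\al_i,|x|)-d_i\eps_i(x))}\,D_ix\,D_iy,\\
D^*_i(xy)&=q^{-\eps^*_i(x)((\al_i,|y|)-d_i\eps^*_i(y))}\,D^*_ix\,D^*_iy.
\end{aligned}
\end{equation}
For $x\in V_q(\lam)^*$, the largest $n$ with $F_i^nx\neq0$ is $\varphi_i(x)=\eps_i(x)+\langle\lam-|x|,\al_i^\vee\rangle$. All this applies equally at $q=1$. We use the following known facts.

\begin{itemize}
\item[(F1)] \cite{K1,K2} On $\cb^*$, the functions $\eps_i,\eps_i^*$ are those of the crystal $B(\infty)$, and $D_i=\tilde e_i^{\max}$, $D_i^*=\tilde e_i^{*\max}$. One has $D_iD_i^*b=D_i^*D_ib$ for $b\in\cb^*$, and $\cb^*(\lam)=\{b\mid\eps_i^*(b)\le\lam^i\hbox{ for all }i\}$.

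\item[(F2)] \cite{Sa,Lu2}, \cite[\S4]{Ki} The braid group action gives an isomorphism $T_i$ from the subalgebra $\{\eps_i^*=0\}$ onto the subalgebra $\{\eps_i=0\}$. It maps elements $b$ of $\cb^*$ to elements of $\cb^*$, with $|T_ib|=s_i|b|$ and $D_i^*T_ib=D_ib$. We set $\Sigma_i=T_iD_i^*$.

\item[(F3)] \cite{Sa}, \cite[\S4]{Ki} Let $w=s_{i_1}\cdots s_{i_l}$ be reduced. The $b\in\cb^*$ with $\Sigma_{i_l}\cdots\Sigma_{i_1}b=1$ span the quantum unipotent subgroup of $w$. At $q=1$ they form a basis of the common kernel of the $e_\beta$, $\beta\notin\Phi(w)$.

\item[(F4)] \cite{K2,Li1} The section $b_\pi$ is nonzero on $X_w$ if and only if $wW_\lam\ge\tau_0$, and it is nonzero on $X^w$ if and only if $wW_\lam\le\tau_r$. In both cases the nonzero restrictions are linearly independent. If $b\in\cb^*(\lam)$ is nonzero on $X_w$ and $w=s_{i_1}\cdots s_{i_l}$ is reduced, then $D_{i_l}\cdots D_{i_1}b=1=D^*_{i_1}\cdots D^*_{i_l}b$.

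\item[(F5)] \cite[21.1.2]{Lu1} There is a linear automorphism $\omega$ of $V_q(\lam)^*$ which permutes $\cb^*(\lam)$, acts on weights by $w_0$, and exchanges $E_i$ with $F_{i^*}$, where $\al_{i^*}=-w_0\al_i$. At $q=1$ these maps form an automorphism of $R$.

\item[(F6)] Let $b=b_\pi\in\cb^*(\lam)$ and $c=b_\eta\in\cb^*(\mu)$. By the $R$-matrix relation \cite[9.1]{Jo}, $bc$ equals a power of $q$ times $cb$, modulo the span of the products $(U_q(\Ln)_\gamma c)(U_q(\Ln^-)_{-\gamma}b)$ with $\gamma\ne0$. If $\pi\otimes\eta$ is in the Cartan component, then $q^sbc\in b_{\pi\otimes\eta}+q\bz[q]\cb^*$ for some $s\in\bz$ (\cite[Proposition 33]{LNT}, \cite[\S4]{CL}).
\end{itemize}

For $D=D_i,D_i^*,\Sigma_i$, put $n_D=\eps_i,\eps_i^*,\eps_i^*$ respectively. The map $b\mapsto(n_D(b),Db)$ is injective on $\cb^*$. Hence, for generic $q$ and at $q=1$, a homogeneous element $x=\sum c_bb\neq0$ satisfies
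\begin{equation}\label{expand}
n_D(x)=\max_{c_b\ne0}n_D(b),\qquad Dx=\sum_{n_D(b)=n_D(x)}c_b\,Db .
\end{equation}

\section{Root sets and reduced decompositions}

\begin{defn}\rm
For a weight vector $x$ set
$$\cE(x)=\{\beta\in\Phi^+\mid e_\beta x\ne0\},\qquad \cF(x)=\{\beta\in\Phi^+\mid f_\beta x\ne0\}.$$
We say that $x$ is {\it below} $v\in W$ if $\cE(x)\subset\Phi(v)$, and {\it above} $v$ if $\cF(x)\cap\Phi(v)=\emptyset$. A sequence $(x_1,\ldots,x_m)$ is {\it separated} if $\cF(x_j)\cap\cE(x_k)=\emptyset$ for all $j<k$.
\end{defn}

Note that $x$ is below $v$ if and only if $\omega x$ is above $w_0v$. For basis elements, both properties can be read off from the crystal:

\begin{lem}\label{above}
Let $v=s_{i_1}\cdots s_{i_l}$ be reduced and let $x$ be a weight vector.
\begin{itemize}
\item[\rm(i)] $x$ is above $v$ if and only if $\varphi_{i_k}(D_{i_{k-1}}\cdots D_{i_1}x)=0$ for $k=1,\ldots,l$.
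\item[\rm(ii)] If $x$ is above (below) $v$, then so is every basis element occurring in $x$.
\item[\rm(iii)] If $b\in\cb^*(\lam)$ is above $v$, then $U_q(\Ln^-)_{-\gamma}b=0$ unless $\gamma\in\bn\Phi(vw_0)$. If $b$ is below $v$, then $U_q(\Ln)_\gamma b=0$ unless $\gamma\in\bn\Phi(v)$.
\end{itemize}
\end{lem}

\pf If $f_{\al_i}x=0$, then a representative of $s_i$ maps $x$ to a nonzero multiple of $D_ix$. Since $\Phi(v)=\{\al_{i_1}\}\cup s_{i_1}\Phi(s_{i_1}v)$, part (i) follows by induction on $l$.

By (F5), it suffices to prove (ii) and (iii) for ``above''. If $\varphi_i(x)=0$, then by (\ref{expand}) every $b$ occurring in $x$ has $\varphi_i(b)=0$, and $D_ib$ occurs in $D_ix$. So (ii) follows from (i).

For a basis element, the condition in (i) does not depend on $q$. The argument for (i), with Lusztig's braid operators in place of the $s_i$, shows that $b$ is killed by the quantum root vectors $F_\beta$, $\beta\in\Phi(v)$, attached to the given word. Extend this word to a reduced decomposition of $w_0$. The PBW basis in which these root vectors stand on the right gives (iii).
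\endpf

\begin{lem}\label{chain}
A sequence $(x_1,\ldots,x_m)$ is separated if and only if there are $v_1\succeq\dots\succeq v_{m-1}$ such that $x_k$ is above $v_k$ and $x_{k+1}$ is below $v_k$ for all $k<m$.
\end{lem}

\pf The condition is clearly sufficient. Call $S\subset\Phi^+$ closed if it contains every root which is a sum of two of its elements. The sets $\Phi(v)$ are exactly the closed sets with closed complement. The complements of $\cE(x)$ and $\cF(x)$ are closed, because the annihilator of $x$ is a Lie subalgebra.

Let $C\subset\Phi^+$ have closed complement, and let $\overline C$ be the smallest closed set containing $C$. We claim that $\overline C$ has closed complement. Let $\gamma=\al+\beta\in\overline C$ with $\al,\beta\in\Phi^+$. We show by induction on the height of $\gamma$ that $\al$ or $\beta$ lies in $\overline C$. This is clear if $\gamma\in C$. Otherwise $\gamma=\gamma_1+\gamma_2$ with $\gamma_1,\gamma_2\in\overline C$. As $(\gamma,\gamma)>0$, we may assume $(\al,\gamma_1)>0$, and also $\al\neq\gamma_1$. Then $\zeta=\al-\gamma_1=\gamma_2-\beta$ is a root. If $\zeta>0$, induction applied to $\gamma_2=\zeta+\beta$ shows that $\beta$ or $\al=\gamma_1+\zeta$ is in $\overline C$. If $\zeta<0$, induction applied to $\gamma_1=\al-\zeta$ shows that $\al$ or $\beta=\gamma_2-\zeta$ is in $\overline C$. This proves the claim.

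Now let the sequence be separated and set $C_k=\bigcup_{j>k}\cE(x_j)$. By the claim, $\overline{C_k}=\Phi(v_k)$ with $v_1\succeq\dots\succeq v_{m-1}$. The closed set $\Phi^+\setminus\cF(x_k)$ contains $C_k$, so it contains $\Phi(v_k)$.
\endpf

\begin{prop}\label{suff}
Let $\eta_k\in B(\lam_k)$ be such that $(b_{\eta_1},\ldots,b_{\eta_m})$ is separated. Then $\eta_1\otimes\dots\otimes\eta_m$ lies in the Cartan component, and in $\bc_q[U^-]$ the product $b_{\eta_1}\cdots b_{\eta_m}$ equals $b_{\eta_1\otimes\dots\otimes\eta_m}$ up to a power of $q$.
\end{prop}

\pf Since $\cE(xy)\subset\cE(x)\cup\cE(y)$, induction reduces us to $m=2$. Write $b=b_{\eta_1}$ and $c=b_{\eta_2}$, and choose $v$ with $b$ above and $c$ below $v$. The monoids $\bn\Phi(v)$ and $\bn\Phi(vw_0)$ meet only in $0$, as one sees by applying $v^{-1}$. So $b$ and $c$ $q$-commute, by (F6) and Lemma~\ref{above}(iii).

The section $c$ is invariant under $U^-\cap vU^-v^{-1}$, and the translates of $X_v$ by this group cover the dense set $vU^-B/B$. Hence $c$ is nonzero on $X_v$. Choose a reduced decomposition $w_0=s_{i_1}\cdots s_{i_N}$ with $v=s_{i_1}\cdots s_{i_l}$, and set $b^{(k)}=D_{i_k}\cdots D_{i_1}b$ and $c^{(k)}=D_{i_k}\cdots D_{i_1}c$. For $k\le l$ we have $\varphi_{i_k}(b^{(k-1)})=0$ by Lemma~\ref{above}(i). For $k>l$ we have $c^{(k-1)}=1$ by (F4). By the tensor product rule, at every step $\eps_{i_k}$ is therefore additive on $b^{(k-1)}\otimes c^{(k-1)}$, and $\tilde e_{i_k}^{\max}$ maps this element to $b^{(k)}\otimes c^{(k)}$. We end at $1\otimes 1$, so $\eta_1\otimes\eta_2$ is in the Cartan component. Moreover, by (\ref{leibniz}) and (\ref{expand}), the coefficient of $g=b_{\eta_1\otimes\eta_2}$ in $bc$ is a power of $q$.

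By (F6), some $z=q^sbc$ lies in $g+q\bz[q]\cb^*$, so $g$ has coefficient exactly $1$ in $z$. As $b$ and $c$ $q$-commute, $\bar z$ is a multiple of $z$. Comparing the coefficients of $g$ gives $\bar z=z$, and hence $z=g$.
\endpf

\section{Divisors of basis elements}

In this section, a {\it valuation} is a map $\val$ from the weight vectors of $R$ to a lexicographically ordered $\bz^r$ such that
$$\val(xy)=\val(x)+\val(y),\qquad \val(x)=\max\{\val(b)\mid b\hbox{ occurs in }x\}.$$
Let $\bD=(D^1,\ldots,D^r)$ be a word in the operators $D_i,D_i^*,\Sigma_i$. By (\ref{leibniz}), (\ref{expand}) and (F2), the map
$$\val_\bD(x)=\big(n_{D^1}(x),\,n_{D^2}(D^1x),\,\ldots,\,n_{D^r}(D^{r-1}\cdots D^1x)\big)$$
is a valuation. So is $\val_\bD\circ\omega$. We fix a reduced decomposition $w_0=s_{i_1}\cdots s_{i_N}$ and write $\val_0$ for the valuation of the word $(D_{i_1},\ldots,D_{i_N})$. This is the string parametrization, and it is injective on $\cb^*$.

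Let $w=s_{j_l}\cdots s_{j_1}$ be reduced, and set $n_k=\langle s_{j_{k-1}}\cdots s_{j_1}\lam,\al_{j_k}^\vee\rangle$. A weight vector $x\in V(\lam)^*$ is nonzero on $X^w$ if and only if it is nonzero on $U(\Ln^-)F_{j_l}^{(n_l)}\cdots F_{j_1}^{(n_1)}v_\lam$. Each $n_k$ is the largest exponent which does not kill the preceding vector. So the condition is equivalent to
\begin{equation}\label{opposite}
\val_{(D^*_{j_1},\ldots,D^*_{j_l})}(x)=(n_1,\ldots,n_l).
\end{equation}

\begin{lem}\label{label}
Suppose that the weight vector $x$ divides a basis element in $R$. Then there is a basis element $b$ occurring in $x$, called the {\em leading term} of $x$, such that $\val(x)=\val(b)$ for all valuations $\val$. The sections $x$ and $b$ are nonzero on the same $X^w$ and $X_w$, and they are above and below the same $v\in W$.
\end{lem}

\pf Let $xx'=g$ be a basis element. Then $x'$ is a weight vector. Let $b$ and $b'$ be the terms of $x$ and $x'$ with the largest value of $\val_0$. Since $\val_0(bb')=\val_0(g)$ and $\val_0$ is injective, $g$ occurs in $bb'$. For any valuation $\val$ we get
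$$\val(g)\le\val(b)+\val(b')\le\val(x)+\val(x')=\val(g),$$
so $\val(b)=\val(x)$. By (\ref{opposite}) and Lemma~\ref{above}(i), being nonzero on $X^w$ and being above $v$ depend only on the shape, the weight and the values of the $\val_\bD$. The other two properties are obtained from these by applying $\omega$.
\endpf

\begin{prop}\label{key}
Let $x\in V(\lam)^*$ and $y\in V(\mu)^*$ be weight vectors such that $xy$ divides a basis element in $R$. Suppose that, for some $w$, $x$ is nonzero on $X^w$ and $y$ is nonzero on $X_w$. Then $(x,y)$ is separated.
\end{prop}

\pf Call a pair $(b,c)$ of elements of $\cb^*$ {\it additive} if there is $g\in\cb^*$ with $\val_\bD(g)=\val_\bD(b)+\val_\bD(c)$ for all words $\bD$. Such a $g$ is unique. For each of our operators $D$, the pair $(Db,Dc)$ is then additive, with third element $Dg$. By (\ref{expand}), the coefficient of $g$ in the quantum product $bc$ equals that of $Dg$ in $D(bc)$. Following the word of $\val_0$ and using (\ref{leibniz}), we see that this coefficient has the form $q^{-h(b,c)}$. Clearly $h(b,1)=0$, and (\ref{leibniz}) and (F2) give
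\begin{align}
h(b,c)&=h(D_ib,D_ic)+\eps_i(c)\big((\al_i,|b|)-d_i\eps_i(b)\big),\label{h1}\\
h(b,c)&=h(D^*_ib,D^*_ic)+\eps^*_i(b)\big((\al_i,|c|)-d_i\eps^*_i(c)\big),\label{h2}\\
h(\Sigma_ib,\Sigma_ic)&=h(D^*_ib,D^*_ic).\label{h3}
\end{align}
For an additive pair with $b\in\cb^*(\lam)$, put $\delta(b,c)=(\lam,|c|)-h(b,c)$. Then (\ref{h1}) becomes
\begin{equation}\label{delta}
\delta(b,c)=\delta(D_ib,D_ic)+d_i\,\varphi_i(b)\,\eps_i(c).
\end{equation}
Induction on $|c|$ shows that $\delta(b,c)\ge0$ for all such pairs.

\medskip\noindent{\it Step 1. The leading terms $b,c$ of $x,y$ form an additive pair with $\delta(b,c)=0$.}

Additivity follows from Lemma~\ref{label}, taking for $g$ the leading term of $xy$. By the same lemma, $b$ satisfies (\ref{opposite}) and $c$ is nonzero on $X_w$. Let $(m_1,\ldots,m_l)$ be the value at $c$ of the valuation in (\ref{opposite}). By (F4), $D^*_{j_l}\cdots D^*_{j_1}c=1$, so $|c|=\sum_t m_t\al_{j_t}$. Repeated use of (\ref{h2}) gives
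$$h(b,c)=\sum_k n_k\Big(d_{j_k}m_k+\sum_{t>k}m_t(\al_{j_k},\al_{j_t})\Big)=\sum_t m_t\Big(d_{j_t}n_t+\sum_{k<t}n_k(\al_{j_k},\al_{j_t})\Big).$$
Since $d_{j_t}n_t=(\lam-\sum_{k<t}n_k\al_{j_k},\al_{j_t})$, the right hand side is $(\lam,|c|)$.

\medskip\noindent{\it Step 2. Let $(b,c)$ be any additive pair with $b\in\cb^*(\lam)$ and $\varphi_i(b)=0$. Then $\Sigma_ib=D_ib\in\cb^*(\lam)$ and $\delta(\Sigma_ib,\Sigma_ic)=\delta(b,c)$.}

Put $t=\lam^i-\eps_i^*(b)\ge0$. By (F1), $b$ lies in $\cb^*(\lam-t\varpi_i)$, where $\varphi_i$ takes the value $-t$ on it. Hence $t=0$, that is, $\eps_i^*(b)=\lam^i$. For every $z\in\cb^*$ we have
\begin{equation}\label{degree}
|\Sigma_iz|=|z|-\big(\langle|z|,\al_i^\vee\rangle-\eps_i^*(z)\big)\al_i .
\end{equation}
As $\varphi_i(b)=0$, this gives $|\Sigma_ib|=|b|-\eps_i(b)\al_i=|D_ib|$. By (F1) and (F2) we also have $D_i^*\Sigma_ib=D_iD_i^*b=D_i^*D_ib$. A basis element is determined by its degree and its image under $D_i^*$, so $\Sigma_ib=D_ib$. Finally, by (\ref{h2}), (\ref{h3}) and (\ref{degree}), both $h(b,c)$ and $(\lam,|c|)$ decrease by $\lam^i((\al_i,|c|)-d_i\eps_i^*(c))$ when $\Sigma_i$ is applied.

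\medskip\noindent{\it Step 3. Let $(b,c)$ be additive with $b\in\cb^*(\lam)$ and $\delta(b,c)=0$, and let $c$ be below $u$. Then there is $v\preceq u$ such that $b$ is above $v$ and $c$ is below $v$.}

Recall that $\cE(c)$ does not depend on a choice of shape for $c$. We use induction on $l(u)$. If $c=1$, take $v=id$. Otherwise choose $i$ with $\eps_i(c)>0$. Then $\al_i\in\Phi(u)$, so $s_iu<u$. By (\ref{delta}) and the nonnegativity of $\delta$, we have $\varphi_i(b)=0$. By Step 2, the pair $(D_ib,\Sigma_ic)$ is additive with $\delta=0$. By (F3), $\Sigma_ic$ is below $s_iu$. So there is $v'\preceq s_iu$ with $D_ib$ above $v'$ and $\Sigma_ic$ below $v'$. Since $\al_i\notin\Phi(s_iu)$, the element $v=s_iv'$ satisfies $l(v)=l(v')+1$ and $v\preceq u$. Now $b$ is above $v$ by Lemma~\ref{above}(i), and $c$ is below $v$ by (F3).

\medskip
Apply Step 3 with $u=w_0$ to the pair of Step 1. By Lemma~\ref{label}, $x$ is above and $y$ is below the resulting $v$.
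\endpf

\section{Standard products and the dual canonical basis}

\begin{defn}\rm
A sequence of weight vectors $x_k\in V(\lam_k)^*$, $1\le k\le m$, is {\it standard} if for all $j<k$ there is $w\in W$ such that $x_j$ is nonzero on $X^w$ and $x_k$ is nonzero on $X_w$.
\end{defn}

The path vector $p_\pi$ is nonzero on exactly the same $X_w$ and $X^w$ as $b_\pi$, see \cite{Li2} and \cite[\S3]{LL}. So for a standard tuple $\upi$, both $(p_{\pi_1},\ldots,p_{\pi_m})$ and $(b_{\pi_1},\ldots,b_{\pi_m})$ are standard sequences. Indeed, one can take for $w$ the lift of the last direction of $\pi_j$ in a defining chain.

\begin{thm}\label{main}
Let $(x_1,\ldots,x_m)$ be a standard sequence, for example the sequence of factors of a standard monomial $p_\upi$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] the product $x_1\cdots x_m$ is canonical;
\item[\rm(ii)] every $x_k$ is canonical, and $\cF(x_j)\cap\cE(x_k)=\emptyset$ for all $j<k$;
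\item[\rm(iii)] every $x_k$ is canonical, and some reduced decomposition of $w_0$ has initial subwords $v_1\succeq\dots\succeq v_{m-1}$ such that $x_k$ is above and $x_{k+1}$ is below $v_k$ for all $k<m$.
\end{itemize}
In this case, if $x_k\doteq b_{\eta_k}$, then $x_1\cdots x_m\doteq b_{\eta_1\otimes\dots\otimes\eta_m}$.
\end{thm}

\pf Conditions (ii) and (iii) are equivalent by Lemma~\ref{chain}. They imply (i) and the last assertion by Proposition~\ref{suff}.

Assume (i). For $j<k$ the product $x_jx_k$ divides a basis element, so the sequence is separated by Proposition~\ref{key}. Expand $x_k=\sum_\eta c_{k,\eta}b_\eta$. By Lemma~\ref{chain} and Lemma~\ref{above}(ii), every sequence $(b_{\eta_1},\ldots,b_{\eta_m})$ with all $c_{k,\eta_k}\ne0$ is separated. Summing over these sequences, Proposition~\ref{suff} gives
$$x_1\cdots x_m=\sum c_{1,\eta_1}\cdots c_{m,\eta_m}\,b_{\eta_1\otimes\dots\otimes\eta_m}.$$
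The basis elements on the right are distinct. So there is only one term, and every $x_k$ is canonical.
\endpf

Taking the $b_\pi$ themselves as generators, we obtain:

\begin{cor}\label{cangen}
Let $\upi$ be a standard tuple. The product $b_{\pi_1}\cdots b_{\pi_m}$ is canonical if and only if for all $j<k$ there is $v\in W$ with $b_{\pi_j}$ above and $b_{\pi_k}$ below $v$. It then equals $b_\upi$, and this remains true in $\bc_q[U^-]$ up to a power of $q$.
\end{cor}

By Lemma~\ref{above}(i) and (F5), this condition involves only the root operators on paths.

\section{Path vectors and compatible chains}

We recall the construction of $p_\pi$ from \cite{Li2} and \cite[\S\S3,4]{CL}. Let $d$ be the least common multiple of the $d_i$. Let $\ell$ be the least positive multiple of $2d$ such that all $\ell a_j/d$ are integers, set $\ell_i=\ell d_i/d$, and let $\xi$ be a primitive $2\ell$-th root of unity. A left superscript $t$ refers to the transposed Cartan matrix, with symmetrizing integers $d/d_i$, at $q=\xi$. Let $b^\mu_\tau\in\cb^*(\mu)$ denote the extremal vector of weight $\tau\mu$. Up to a root of unity,
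$$p_\pi={\Fr'}^*(m_\pi),\qquad m_\pi=\prod_{j=0}^r\prod_i\big({}^tb_{\tau_j}^{\varpi_i}\big)^{\ell_it_j\lam^i},$$
where ${\Fr'}^*$ is dual to Lusztig's homomorphism $F_i^{(n)}\mapsto{}^tF_i^{(\ell_in)}$. The Frobenius homomorphism $\Fr$ sends ${}^tF_i^{(n)}$ to $F_i^{(n/\ell_i)}$ if $\ell_i$ divides $n$, and to $0$ otherwise. Its dual is multiplicative, and by \cite[\S3]{CL},
\begin{equation}\label{frob}
\Fr^*(b_\tau^{\varpi_i})\doteq({}^tb_\tau^{\varpi_i})^{\ell_i},\qquad{\Fr'}^*(\Fr^*(x)\,y)=x\,{\Fr'}^*(y).
\end{equation}

\begin{lem}\label{divide}
Set $\mu_j=\sum_i\lfloor t_j\lam^i\rfloor\varpi_i$. Then $z=\prod_jb_{\tau_j}^{\mu_j}$ divides $p_\pi$ in $R$.
\end{lem}

\pf Consider (\ref{product}) for the transposed matrix, with a homogeneous first factor in the image of $\Fr^*$. A term can be nonzero only if $\ell_{i_k}$ divides $a_k$ for all $k$. Then $e(\ua,\ub)\in\ell\bz$, and so
$$\xi^{-e(\ua,\ub)}=\xi^{e(\ua,\ub)}=\xi^{(|x|,|y|)}\xi^{-e(\ub,\ua)}.$$
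Hence such a factor commutes, up to a scalar, with every homogeneous element. We can therefore write $m_\pi\doteq\Fr^*(z)m'$. Here $m'$ is a product of extremal vectors, $\ell_i\mu^i$ of which have shape $\varpi_i$, where $\mu=\lam-\sum_j\mu_j$. By (\ref{frob}), $p_\pi\doteq z\,{\Fr'}^*(m')$. The form $m'$ vanishes on monomials ending in ${}^tF_i^{(n)}$ with $n>\ell_i\mu^i$, so ${\Fr'}^*(m')\in V(\mu)^*$ by (F1).
\endpf

\begin{defn}\rm
A direction $\tau_j$ of an L--S path of shape $\lam$ is {\it long} if $t_j\lam^i\ge1$ for all $i$ with $\lam^i\ne0$.
\end{defn}

\begin{thm}\label{long}
Let $\upi$ be a standard tuple. If $p_\upi$ is canonical, then the long directions of $\upi$, read in order, lift to a weakly decreasing sequence of initial subwords of one reduced decomposition of $w_0$. If all directions are long, then $p_\upi$ is canonical if and only if $\upi$ is compatible, and in that case $p_\upi\doteq b_\upi$.
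\end{thm}

\pf Let $z_1,\ldots,z_s$ be the extremal vectors which Lemma~\ref{divide} attaches to the long directions, in their order in $\upi$. The shape of each $z_j$ has the same stabilizer in $W$ as the shape of the path it comes from. A defining chain shows that $(z_1,\ldots,z_s)$ is standard, and $z_1\cdots z_s$ divides $p_\upi$. By Proposition~\ref{key}, $\cF(z_j)\cap\cE(z_k)=\emptyset$ for $j<k$. This also holds for $j=k$, since $z_j$ is extremal.

Lemma~\ref{chain}, applied to $(z_1,z_1,\ldots,z_s,z_s)$, gives $v_1\succeq\dots\succeq v_s$ such that $z_j$ is both above and below $v_j$. The weight of $z_j$ then pairs nonpositively with $\Phi(v_j)$ and nonnegatively with the other positive roots. Its image under $v_j^{-1}$ is thus dominant, so $v_j$ lifts the $j$-th long direction. This proves the first assertion and the ``only if'' part of the second. The rest is the theorem of Caldero and Littelmann \cite[\S5]{CL}.
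\endpf

Let $n\upi$ denote the tuple with the same directions and the same numbers $a_j$ as $\upi$, but with shapes $n\lam_k$.

\begin{cor}
{\rm(i)} If $nt\ge1$ for every segment length $t$ of $\upi$, then $p_{n\upi}$ is canonical if and only if $\upi$ is compatible.

{\rm(ii)} Let $r(w_0)$ be the number of reduced decompositions of $w_0$, and let $\rho=\sum_i\varpi_i$. As $n\to\infty$, the proportion of canonical vectors among the path vectors of shape $n\rho$ is $r(w_0)/N!+O(1/n)$.
\end{cor}

\pf In (i), all directions of $n\upi$ are long.

For (ii), there are $\dim V(n\rho)=(n+1)^N$ paths. Each arises from a maximal Bruhat chain, with bonds $nc_1,\ldots,nc_N$, and numbers $0=a_0\le a_1\le\dots\le a_{N+1}=1$ with $nc_ka_k\in\bz$, by omitting the segments of length zero. The $c_k$ do not depend on $n$. Only $O(n^{N-1})$ of these data have $a_{k+1}-a_k<1/n$ for some $k$. The others give distinct paths with $N+1$ long directions. By Theorem~\ref{long}, such a path vector is canonical exactly when the chain comes from a reduced decomposition. For such a chain all $c_k$ equal $1$, so it contributes $n^N/N!+O(n^{N-1})$ paths.
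\endpf

\section{Weights of classical type}

A dominant weight $\lam$ is of {\it classical type} if $\langle\lam,\beta^\vee\rangle\le2$ for all roots $\beta$ \cite{LS}. All fundamental weights in types $A,B,C,D$ are of this kind. Fix such a $\lam$. The weights of $V(\lam)$ pair with all coroots in $[-2,2]$, and all bonds are $1$ or $2$. An L--S path therefore has the form $(\tau,\kappa;\frac12)$, where $\tau$ and $\kappa$ are joined by covers of bond $2$. We allow $\tau=\kappa$ for the straight paths. The next lemma is known (see \cite{LS,De}); we include its short proof.

\begin{lem}\label{bonds}
A cover of bond $2$ is given by left multiplication by a simple reflection. If $(\tau,\kappa;\frac12)$ is an L--S path, then all covers in the interval $[\kappa,\tau]$ have bond $2$.
\end{lem}

\pf For a simple reflection $s$, the maps $\sigma\mapsto\min(\sigma,s\sigma)$ and $\sigma\mapsto\max(\sigma,s\sigma)$ preserve the Bruhat order. Let $\sigma'$ cover $\sigma$, with $\sigma\lam-\sigma'\lam=2\beta$. Choose a simple root $\al$ with $\langle\beta,\al^\vee\rangle>0$. Then $\langle\sigma\lam,\al^\vee\rangle\ge0\ge\langle\sigma'\lam,\al^\vee\rangle$, and at least one inequality is strict. So $\sigma<s_\al\sigma\le\sigma'$ or $\sigma\le s_\al\sigma'<\sigma'$. In both cases $\sigma'=s_\al\sigma$.

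No root lies in $2Q$. For the second assertion it therefore suffices to show that $\sigma\lam\in\tau\lam+2Q$ for all $\sigma\in[\kappa,\tau]$. We use induction on $l(\tau)$, and may assume $\tau\ne\kappa$. Let $s\tau<\tau$ be the top cover of a chain of bonds $2$ joining $\tau$ and $\kappa$. Then $s$ is simple and preserves $\tau\lam+2Q$. Hence $\kappa'=\min(\kappa,s\kappa)$ equals $\kappa$ or is covered by it with bond $2$. The induction hypothesis applies to $[\kappa',s\tau]$, and this interval contains $\min(\sigma,s\sigma)$.
\endpf

For $\pi=(\tau,\kappa;\frac12)$, let $\nu=\frac12(\tau\lam+\kappa\lam)$ be its weight. Let $\Phi_\nu$ be the system of roots orthogonal to $\nu$, and let $\Delta(\pi)$ be the basis of $\Phi_\nu^+=\Phi_\nu\cap\Phi^+$.

\begin{defn}\rm
The path $\pi$ is {\it saturated} if $\langle\kappa\lam,\al^\vee\rangle\ne-2$ for all $\al\in\Delta(\pi)$. Let $Z(\pi)$ be the set of roots in $\Phi^+_\nu$ whose expansion in $\Delta(\pi)$ involves some $\al$ with $\langle\kappa\lam,\al^\vee\rangle=2$. We set
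$$E(\pi)=\{\beta\in\Phi^+\mid(\nu,\beta)<0\}\cup Z(\pi),\qquad F(\pi)=\{\beta\in\Phi^+\mid(\nu,\beta)>0\}\cup Z(\pi).$$
\end{defn}

\begin{prop}\label{single}
The vector $p_\pi$ is canonical if and only if $\pi$ is saturated, and then $p_\pi\doteq b_\pi$. For every $\pi$ and $\al\in\Delta(\pi)$, one has $e_\al b_\pi\ne0$ if and only if $\langle\kappa\lam,\al^\vee\rangle=2$.
\end{prop}

\pf Here $\ell=2d$ for all paths, and we use the same $\xi$ throughout. Fix $i$, and let $\pi^+$ be obtained from $\pi$ by replacing each direction $\sigma$ by $\min(\sigma,s_i\sigma)$. Suppose that $\pi^+$ is an L--S path, of weight $\nu+n\al_i$. The values of $\eps_i$ on the factors of $m_\pi$ can be computed in two groups, one for each direction, since the factors of one direction multiply to an extremal vector. These two values add up to $n\ell_i$. So (\ref{leibniz}) gives ${}^tE_i^{(n\ell_i)}m_\pi\doteq m_{\pi^+}$, and hence
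\begin{equation}\label{raise}
e_{\al_i}^{n}\,p_\pi\doteq p_{\pi^+}\ne0.
\end{equation}

Suppose $\langle\nu,\al_i^\vee\rangle=-n<0$. Then $\tau\lam$ and $\kappa\lam$ both pair nonpositively with $\al_i^\vee$, so $\pi^+=s_i\pi=\tilde e_i^{\max}\pi$. The weight space of weight $\nu$ is killed by $f_{\al_i}$, so on it $e_{\al_i}^n$ is a multiple of a representative of $s_i$. This representative therefore maps $b_\pi$ to $b_{\pi^+}$ and $p_\pi$ to $p_{\pi^+}$, up to scalars. Since also $s_i\Delta(\pi)=\Delta(\pi^+)$, the assertions for $\pi$ and for $\pi^+$ are equivalent.

We may thus assume that $\nu$ is dominant. Then $\Delta(\pi)$ consists of simple roots. For $\al_i\in\Delta(\pi)$ we have $\eps_i(\pi)=\max(0,\frac12\langle\kappa\lam,\al_i^\vee\rangle)$, which proves the last assertion.

Suppose $p_\pi\doteq b_\eta$. By (F4), $\eta$ has the same first and last direction as $\pi$, so $\eta=\pi$. If $\langle\kappa\lam,\al_i^\vee\rangle=-2$ for some $\al_i\in\Delta(\pi)$, then $\pi^+=(\tau,s_i\kappa;\frac12)$ is an L--S path. By (\ref{raise}), $e_{\al_i}p_\pi\neq0$, whereas $e_{\al_i}b_\pi=0$. This contradiction shows that $\pi$ is saturated.

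Conversely, suppose that $b_\eta$ occurs in $p_\pi$ for some $\eta=(\tau',\kappa';\frac12)\ne\pi$. By (F4), $p_\pi$ is nonzero on $X_{\tau'}$ and on $X^{\kappa'}$, so $\tau'\ge\tau\ge\kappa\ge\kappa'$. The two paths have the same weight, so $\kappa'\ne\kappa$. Thus $\kappa$ covers an element of $[\kappa',\tau']$. By Lemma~\ref{bonds}, there is a simple root $\al$ with $\langle\kappa\lam,\al^\vee\rangle=-2$. Then $\langle\nu,\al^\vee\rangle\le0$, so $\al\in\Delta(\pi)$ and $\pi$ is not saturated.
\endpf

\begin{thm}\label{classical}
Let $\upi$ be a standard tuple whose shapes $\lam_1,\ldots,\lam_m$ are of classical type. Then $p_\upi$ is canonical if and only if every $\pi_k$ is saturated and
$$F(\pi_j)\cap E(\pi_k)=\emptyset\qquad\hbox{for all }j<k.$$
In this case $p_\upi\doteq b_\upi$.
\end{thm}

\pf By Theorem~\ref{main} and Proposition~\ref{single}, it suffices to prove the following for a single path $\pi$ and $b=b_\pi$:
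\begin{itemize}
\item[(a)] $\cE(b)\subset E(\pi)$ and $\cF(b)\subset F(\pi)$;
\item[(b)] a set $\Phi(u)$ containing $\cE(b)$ contains $E(\pi)$, and a set $\Phi(u)$ containing $\cF(b)$ contains $F(\pi)$.
\end{itemize}
If $(\nu,\beta)>0$, then $\nu+\beta$ is not a weight of $V(\lam)$, so $e_\beta b=0\ne f_\beta b$. The case $(\nu,\beta)<0$ is symmetric. It remains to consider $\beta\in\Phi^+_\nu$, for which $e_\beta b=0$ is equivalent to $f_\beta b=0$.

Let $\Psi$ be the set of roots in $\Phi_\nu$ whose root vectors kill $b$. It is a closed root subsystem. By Proposition~\ref{single}, $\Psi\cap\Delta(\pi)=\Delta(\pi)\setminus Z(\pi)$. Hence $\Psi$ contains $\Phi^+_\nu\setminus Z(\pi)$, which proves (a).

In both cases of (b), the set $C=\Phi_\nu^+\setminus\Phi(u)$ is contained in $\Psi$. It is closed and has closed complement in $\Phi_\nu^+$. So $C=\{\gamma_1,s_{\gamma_1}\gamma_2,s_{\gamma_1}s_{\gamma_2}\gamma_3,\ldots\}$ for a sequence of roots $\gamma_k\in\Delta(\pi)$. Since $\Psi$ is stable under its own reflections, induction on $k$ gives $\gamma_k\in\Psi$. Therefore $C\cap Z(\pi)=\emptyset$, that is, $Z(\pi)\subset\Phi(u)$.
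\endpf

\section{Examples}

\begin{exam}\rm
Let $\km$ be simple and not of type $G_2$, let $\lam$ be the highest root, and let $\al_i$ be a long simple root. Let $\pi$ be the path with $\tau\lam=-\al_i$ and $\kappa\lam=\al_i$. It has weight $0$. By Proposition~\ref{single}, $p_\pi$ is canonical unless $\al_i$ is joined to a short root in the Dynkin diagram. For $\mathfrak{so}_7$ and $i=2$, this gives a non-canonical path vector in a fundamental representation. In all cases, $E(\pi)=F(\pi)$ is the set of positive roots involving $\al_i$.

For $\mathfrak{sl}_4$ and $i=2$, we recover the canonical path vector of \cite[\S6]{CL}, whose path $\pi=(s_2s_3s_1,s_3s_1;\frac12)$ is not compatible. Write $p_I$ for the Pl\"ucker coordinate of weight $\sum_{k\in I}\epsilon_k$. Then $\cF(p_3)=\{\al_3\}$ and $\cE(p_2)=\{\al_1\}$. So all the standard monomials $p_3^a\,p_\pi\,p_2^b$ are canonical, although none of their tuples is compatible. On the other hand, the standard monomial $p_{13}\,p_\pi$ has canonical factors but is not canonical, because $\cF(p_{13})$ contains the highest root.
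\end{exam}

\begin{exam}\rm
The bound $1$ in the definition of a long direction cannot be lowered. Take $\km=\mathfrak{sl}_3$, $n\ge2$, $\lam=(n+1)\varpi_1+n\varpi_2$ and $\pi=(s_2s_1,s_1;\frac2{2n+1})$. This path is not compatible, and the smallest of the numbers $t_j\lam^i$ is $\frac{2n}{2n+1}$. Since ${}^tb^{\varpi_2}_{s_1}=1$, the monomial $m_\pi$ has fewer than $\ell$ nonconstant factors of shape $\varpi_2$. Hence $\eps_2^*(p_\pi)=0$. As a function on $U^-$, the vector $p_\pi$ therefore lies in $V((n+1)\varpi_1)^*$, whose weight spaces are one-dimensional. So $p_\pi$ is canonical.
\end{exam}

\noindent Keywords: dual canonical basis, standard monomials, L--S paths, weak order.
\end{document}
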